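\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\SKh}{\mathrm{SKh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\title[The $2$-cable theorem from sutured nonvanishing]
{The $2$-cable theorem for Khovanov homology follows from sutured nonvanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Hedden's theorem that a knot is trivial exactly when
the Khovanov homology of its $2$-cable has rank four. An elementary exact
sequence turns the rank hypothesis into the vanishing of a tangle invariant. This
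removes knot Floer homology, genus detection and surgery formulas from the proof.
\end{abstract}

\maketitle

\section{Introduction}

One of the first answers to the question of how much knotting is visible to
Khovanov homology \cite{Kh} came from cables. For a knot $K\subset S^3$, let $K^2$
be the two-component link formed by $K$ and its Seifert longitude, and write $\Kh$
for unreduced Khovanov homology over $\F=\Z/2\Z$. This note gives a new proof of
the following result.

\begin{theorem}[Hedden \cite{Hedden}]\label{thm:main}
A knot $K$ is trivial if and only if $\rk \Kh(K^2)=4$.
\end{theorem}

Here is the idea. Cutting $K^2$ open gives a four-ended tangle $T$ whose two
closures are $K^2$ and an unknot. If the rank is four, then both closures have
homology only in degree zero. A periodic exact sequence made from their complexes
then forces the sutured Khovanov homology of $T$ to vanish. But if $K$ is
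knotted, the branched double cover of $T$ is taut, simply because its boundary is
an incompressible torus, and so this homology cannot vanish.

As in \cite{Hedden}, the colored version comes for free.

\begin{cor}\label{cor:color}
A knot is trivial if and only if its $2$-colored Khovanov homology, in the sense of
\cite{KhColor}, has rank three over $\F$.
\end{cor}

Hedden's proof uses the spectral sequence of \cite{OSBranched} to pass to
$\widehat{HF}$ of the closed branched double cover of $K^2$. That group is nonzero
even for the unknot, so one has to exhibit extra generators. He obtains them from
genus detection by knot Floer homology \cite{OSGenus}, a surgery formula, the
exact sequences among $\widehat{HF}$, $HF^\pm$ and $HF^\infty$, an Euler
characteristic formula, conjugation symmetry, and the structure of $HF^\infty$. We
keep the spectral sequence, in its sutured form \cite{GW}. The whole of the
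remaining list is replaced by Juh\'asz's theorem that a taut sutured manifold has
nonzero Floer homology \cite{Juhasz}. This is more basic than the first item alone,
being one ingredient of Juh\'asz's proof of genus detection. The work that we add
is linear algebra on the cube of resolutions. We do not eliminate Floer theory,
and we do not recover the numerical bound $\rk\Kh(K^2)\geq 12$ for nontrivial $K$
which is a by-product of Hedden's argument.

Theorem \ref{thm:main} can also be deduced from the Floer homology of Dehn
surgeries \cite{HW}, or from the classification of manifolds with small Floer
homology \cite{HN}. It also follows by combining the inequality
$\rk\Kh(K^2)\ge(\rk\Kh(K))^2$ of Batson and Seed \cite{BS} with Kronheimer and
Mrowka's theorem that $\Kh$ itself detects the unknot \cite{KM}. Each of these
routes rests on a genus or Thurston norm detection theorem together with further
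Floer theory.

The closest earlier work is that of Grigsby and Wehrli \cite{GW} on reduced colored
homology. They study the same tangle $T$, turned through a right angle, identify
the Floer homology of its cover with a knot Floer group, and apply genus detection.
With our choice of sutures no Floer group has to be identified. The last step of
our proof is in the spirit of the braid detection theorem of \cite{GN} and the
split tangle detection theorem of \cite[Theorem 3.1]{KLMWZ}, and
Lemma \ref{lem:shift} is ordinary dimension shifting. The contribution of this
note is the passage from $\Kh(K^2)$ to the vanishing of the tangle invariant.

\section{Proof of the theorem}

Coefficients are in $\F$, and ``degree'' means homological degree. Call a complex
\emph{concentrated} if its homology vanishes in every nonzero degree. Besides the
invariance of $\Kh$ and classical knot theory, we use three published results.

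\smallskip
\noindent\textbf{(A)} \emph{If $L$ is an oriented two-component link with linking
number zero, then $\rk\Kh^0(L)\geq4$.} Over $\mathbb{Q}$ this follows from Lee's
computation \cite[Proposition 4.3]{Lee} and the spectral sequence
\cite[Theorem 2.1]{Ras}. Universal coefficients gives it over $\F$.

\smallskip
\noindent\textbf{(B)} \cite[Proposition 5.20]{GW} \emph{Let $T\subset D^2\times I$
be a tangle with equally many ends on the top and bottom disks, and no other ends.
Let $\Sigma(T)$ be its branched double cover, regarded as a balanced sutured
manifold whose regions $R_\pm$ are the preimages of these disks. Then}
\[\rk\SKh(T)\geq\rk SFH(\Sigma(T)).\]
Here $\SKh(T)$ is the homology of the following cube of resolutions (see
\cite[Section 2.2]{GN}). A resolution containing an arc with both ends on the top
contributes zero. In any other resolution, each arc is treated as the marked circle
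is in reduced Khovanov homology. Mirroring dualizes this complex, so mirror
conventions do not affect the inequality.

\smallskip
\noindent\textbf{(C)} \cite[Theorem 1.4]{Juhasz} \emph{A taut balanced sutured
manifold has $SFH\neq0$.} Taut means that the manifold is irreducible and that
$R_+\cup R_-$ is incompressible and minimizes the Thurston norm. Juh\'asz shows that
the integral group contains $\Z$, so the statement holds over $\F$.

\smallskip
We will apply the following observation twice.

\begin{lemma}\label{lem:shift}
Let $\cdots\to C_{k-1}\to C_k\to C_{k+1}\to\cdots$ be a periodic exact sequence of
finite-dimensional cochain complexes and degree-preserving chain maps. If every
$C_k$ is concentrated, then so is the image of every map.
\end{lemma}

\begin{proof}
Let $Z_k\subset C_k$ be the image of $C_{k-1}$. The short exact sequence
$0\to Z_k\to C_k\to Z_{k+1}\to0$ gives $H^i(Z_{k+1})\cong H^{i+1}(Z_k)$ for
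$i\neq-1,0$. Hence, for all $n\geq0$,
\[
H^i(Z_k)\cong H^{i+n}(Z_{k-n})\ \text{ if } i>0,\qquad
H^i(Z_k)\cong H^{i-n}(Z_{k+n})\ \text{ if } i<0 .
\]
By periodicity all the $Z_k$ lie in one finite range of degrees, so the right-hand
sides vanish for large $n$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
If $K$ is trivial, then $K^2$ is the two-component unlink and the rank is four.
Conversely, suppose that $\rk\Kh(K^2)=4$.

Draw $K$ as a long knot of writhe zero, running from the left side of a square to
the right side, and thicken it to a blackboard-framed band $Q\subset D^2\times I$.
The two long edges of $Q$ form a tangle $T$. One strand has both ends on the top,
at the corners NW and NE. The other has both ends on the bottom, at SW and SE.
Joining NW to NE and SW to SE closes $T$ to a diagram of $K^2$. Joining NW to SW
and NE to SE closes it to a diagram of $\partial Q$, an unknot. Orient $T$ as part
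of $\partial Q$. This orients both closures, so each resolution of $T$ has the same
degree in both Khovanov complexes.

\medskip
\noindent\emph{Step 1: both reduced complexes are concentrated.}
Let $A=\F[x]/(x^2)$ be Khovanov's Frobenius algebra, and let $p$ and $q$ be the NW
and SE ends of $T$. On the Khovanov complex $C$ of either closure we have chain maps
$x_p$ and $x_q$, which multiply by $x$ on the circle through $p$, respectively $q$.
The reduced complex is $x_pC$. Call it $\cK$ for the closure $K^2$, and $\cU$ for
the closure $\partial Q$.

In both cases $C$ is concentrated: for the unknot by invariance, and for $K^2$ by
(A) and our hypothesis. The sequence
$\cdots\to C\xrightarrow{x_p}C\xrightarrow{x_p}C\to\cdots$ is exact, so
Lemma \ref{lem:shift} shows that $\cK$ and $\cU$ are concentrated. In each degree
$x_pC$ has half the dimension of $C$, so the Euler characteristics are
\begin{equation}\label{eq:chi}
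\chi(\cK)=2,\qquad\chi(\cU)=1 .
\end{equation}

\medskip
\noindent\emph{Step 2: $\SKh(T)=0$.}
A resolution $v$ of $T$ consists of some closed circles and two arcs, which either
both run from top to bottom ($v$ is \emph{vertical}) or both run from left to right
($v$ is \emph{horizontal}). Either way $p$ and $q$ lie on different arcs. Let $W_v$
be the tensor product of one copy of $A$ for each closed circle. In a closure, the
arcs become one circle or two. The circle through $p$ is labelled $x$, and the
other circle, if present, passes through $q$ and contributes a factor $A$. So the
summands at $v$ are
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & \cK_v & \cU_v\\ \hline
v\text{ vertical} & \F\otimes W_v & A\otimes W_v\\
v\text{ horizontal} & A\otimes W_v & \F\otimes W_v
\end{array}
\end{equation}
and $x_q$ acts as $x$ on the displayed factor $A$ and as zero on $\F$. In
particular, the subcomplex $V=x_q\cU$ is zero at horizontal resolutions. At a
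vertical resolution it is $W_v$, with both arcs labelled $x$. Thus $V$ is the
complex defining $\SKh(T)$.

Viewed as diagrams on $S^2$, the two closures differ by one saddle outside the
square. This gives degree-preserving chain maps $s\colon\cK\to\cU$ and
$s\colon\cU\to\cK$. We claim that the sequence of period four
\begin{equation}\label{eq:periodic}
\cdots\longrightarrow\cK\xrightarrow{\ s\ }\cU\xrightarrow{\ x_q\ }\cU
\xrightarrow{\ s\ }\cK\xrightarrow{\ x_q\ }\cK\xrightarrow{\ s\ }\cU
\longrightarrow\cdots
\end{equation}
is exact. Its maps preserve the summands indexed by $v$, so we may check this at one
resolution. There, up to a shift of two places in the horizontal case,
\eqref{eq:periodic} is $W_v$ tensored with
\[
\cdots\longrightarrow\F\xrightarrow{\ \Delta\ }A\xrightarrow{\ x\ }A
\xrightarrow{\ m\ }\F\xrightarrow{\ 0\ }\F\xrightarrow{\ \Delta\ }A
\longrightarrow\cdots,
\]
where the reduced split and merge maps are $\Delta(1)=x$ and $m(1)=1$, $m(x)=0$.
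This is visibly exact, which proves the claim. By Step 1 and
Lemma \ref{lem:shift}, the image $V=x_q\cU$ is concentrated, and so
$\rk\SKh(T)=\chi(V)$.

Let $a$ and $b$ be the sums of $(-1)^{\deg v}\dim W_v$ over the vertical and the
horizontal resolutions, respectively. Then $\chi(V)=a$, while \eqref{eq:chi} and
\eqref{eq:table} give $a+2b=2$ and $2a+b=1$. Hence $a=0$, and $\SKh(T)=0$.

\medskip
\noindent\emph{Step 3: $K$ is trivial.}
The cover $\Sigma(T)$ is obtained by cutting $D^2\times I$ along $Q$ and gluing two
copies of the result crosswise along the two sides of $Q$. The cut-open ball is the
exterior of $K$, and the two sides of $Q$ together form a meridional annulus in its
boundary. So $\Sigma(T)$ is the exterior of a connected sum of two copies of $K$
(one of them with reversed orientation).

Suppose that $K$ is nontrivial. Then so is the connected sum, and $\Sigma(T)$ is
irreducible with incompressible torus boundary. Each of $R_\pm$ doubly covers a disk
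with two branch points, so it is an annulus. Its complement in the torus is
connected, so its core is essential there. Therefore $R_\pm$ are incompressible,
and as annuli they have Thurston norm zero. Thus $\Sigma(T)$ is taut. Now (B) and
(C) give $\SKh(T)\neq0$, contradicting Step 2. \hfill$\square$

\begin{remark}
The framing enters only through (A). For the $1$-framed unknot the cable is the Hopf
link. Its Khovanov homology also has rank four, but lies in two different degrees,
and in that case $\SKh(T)$ has rank two.
\end{remark}

\noindent\textbf{Proof of Corollary \ref{cor:color}.}
The $2$-colored invariant of \cite{KhColor} is the homology of a two-term complex
$\Kh(K^2)\to\F$, whose map is induced by the annulus that $K^2$ bounds. For the
unknot the map is onto, and the homology has rank three. If $K$ is nontrivial, then
$\rk\Kh(K^2)>4$ by (A) and Theorem \ref{thm:main}. This rank is even, as are the
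dimensions of the chain groups, so it is at least six. The colored homology then has
rank at least five. \hfill$\square$

\end{document}
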